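# Axiomatizing the Dynamic Topological Logic of Alexandroff Spaces

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

*Dynamic topological logic* (DTL) describes a continuous map acting on a topological space. Its language combines a closure modality $\Diamond$ with the temporal operators $\bigcirc$ ('next') and $\mathsf F$ ('eventually'). This paper gives finitary axiomatizations for the DTL of *Alexandroff spaces*. A dynamical system on such a space is the same as a preorder with a monotone map. These are the Kripke models of DTL, and their logic is the expanding-domain product of linear temporal logic with $\mathsf{S4}$.

**Example 1.1** (after [15]). The *Barcan formula* $\Diamond\mathsf Fp\to\mathsf F\Diamond p$ is valid over preorders: if $w\le v$ and $f^n(v)$ satisfies $p$, then $f^n(w)$ satisfies $\Diamond p$. It fails at the point $0$ of the real line when $f(x)=2x$ and $p$ holds exactly on $[1,\infty)$.

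### 1.1 State of the Art

Kremer and Mints [15] introduced DTL and separated the logic of Alexandroff spaces from that of all spaces. The problem of axiomatizing these logics goes back to their work. Both are undecidable [13, 14]. The same two papers use Kruskal's theorem to prove computable enumerability in two restricted cases: for expanding sequences of *finite* frames [14], and for formulas in which $\mathsf F$ does not occur under a spatial modality [13]. Over finite time the logic is decidable [11].

For the class of all spaces, Fernández-Duque proved computable enumerability [5]. He then found a complete Hilbert calculus [6] in a language extended by the *tangle*, a polyadic modality due to Dawar and Otto [4]. He also showed that this logic has no finite axiomatization [7]. Scattered spaces were axiomatized in [9], and expanding products with a Gödel–Löb component are studied in [2].

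For Alexandroff spaces, the only complete calculus we know of is that of Chopoghloo and Moniri [3], which has a rule with infinitely many premises. We also recall an announcement by Vooijs and Fernández-Duque on the computable enumerability of this logic. We have not been able to consult it, and we claim no priority for that statement, which appears below as a corollary.

### 1.2 Contributions

Our starting point is an idea from Zenger's thesis [17, Chapters 6 and 7], developed with Fernández-Duque and McLean [8]. They show that the expected axioms for intuitionistic temporal logic over posets become complete once the language can also look *down* the order. We carry this idea over to DTL and obtain the following results.

1. In the tangled language with converse modalities, the standard spatial, temporal and continuity axioms are complete for Alexandroff spaces (Theorem 9.3).
2. In the language of [6], which has no converse, one additional rule with a single premise gives completeness (Theorem 9.3).
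3. That rule cannot be replaced by finitely many axioms, even if all topological validities are taken for granted (Theorem 10.1). In particular, the Barcan formula does not suffice.

Sections 2 and 3 present the logics, and Section 4 outlines the completeness proof. Sections 5–9 carry it out, and Section 10 proves the negative result.

## 2 Syntax and Semantics

A *direction* $d$ is one of $\uparrow,\downarrow$, and $\bar d$ is the opposite direction. The *two-way language* $\mathcal L_2$ is given by
$$\varphi::=\bot\mid p\mid\varphi\to\varphi\mid\bigcirc\varphi\mid\mathsf F\varphi\mid\langle d\rangle\Phi,$$
where $p$ ranges over countably infinitely many variables and $\Phi$ over finite non-empty sets of formulas. The members of $\Phi$ count as subformulas of the *tangle* $\langle d\rangle\Phi$. The other Boolean connectives are defined classically. We put
$$\Diamond_d\varphi:=\langle d\rangle\{\varphi\},\quad\Box_d\varphi:=\neg\Diamond_d\neg\varphi,\quad\mathsf G\varphi:=\neg\mathsf F\neg\varphi,\quad\bigcirc\Phi:=\{\bigcirc\varphi\mid\varphi\in\Phi\},$$
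and omit the subscript $\uparrow$. The *one-way language* $\mathcal L_1$ uses only the direction $\uparrow$. The original language $\mathcal L_0$ of DTL is the part of $\mathcal L_1$ in which every $\Phi$ is a singleton.

**Definition 2.1.** An *expanding model* is a tuple $(W,\le,f,V)$, where $\le$ is a preorder on $W$, the map $f\colon W\to W$ is monotone, and $V$ assigns an arbitrary subset of $W$ to each variable. Write $\le_\uparrow$ for $\le$ and $\le_\downarrow$ for $\ge$. Truth sets extend $V$ by the Boolean clauses and by
$$[\![\bigcirc\varphi]\!]=f^{-1}[\![\varphi]\!],\qquad[\![\mathsf F\varphi]\!]=\bigcup_{n<\omega}f^{-n}[\![\varphi]\!].$$
Finally, $[\![\langle d\rangle\Phi]\!]$ is the largest $Z\subseteq W$ such that
$$\text{for all }w\in Z\text{ and }\varphi\in\Phi\text{ there is }v\in Z\cap[\![\varphi]\!]\text{ with }w\le_dv.\tag{1}$$

Thus $\Diamond_d$ is the ordinary diamond of $\le_d$. A formula is *valid* over a class of models if it is true everywhere in each of them.

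A *topological model* has a topology in place of $\le$ and a continuous map $f$. It interprets $\mathcal L_1$, with (1) replaced by the condition that $Z\subseteq\overline{Z\cap[\![\varphi]\!]}$ for all $\varphi\in\Phi$. A space is *Alexandroff* if its open sets are the upward closed sets of a preorder. On such a space continuity is monotonicity, and the two semantics agree.

## 3 Axiomatization

The calculi are built from the following axioms and rules.

| Name | Axiom or rule |
|---|---|
| $\mathsf{Taut}$ | all classical tautologies |
| $\mathsf K$ | $\bigcirc(\varphi\to\psi)\to(\bigcirc\varphi\to\bigcirc\psi)$ |
| $\mathsf{Fun}$ | $\neg{\bigcirc}\varphi\leftrightarrow\bigcirc\neg\varphi$ |
| $\mathsf{Fix_F}$ | $\varphi\vee\bigcirc\mathsf F\varphi\to\mathsf F\varphi$ |
| $\mathsf{S4}_d$ | $\neg\Diamond_d\bot$, $\quad\Diamond_d(\varphi\vee\psi)\to\Diamond_d\varphi\vee\Diamond_d\psi$, $\quad\varphi\vee\Diamond_d\Diamond_d\varphi\to\Diamond_d\varphi$ |
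| $\mathsf{Fix}_d$ | $\langle d\rangle\Phi\to\Diamond_d(\varphi\wedge\langle d\rangle\Phi)$ for $\varphi\in\Phi$ |
| $\mathsf{Cont}_d$ | $\langle d\rangle{\bigcirc}\Phi\to\bigcirc\langle d\rangle\Phi$ |
| $\mathsf{MP}$ | from $\varphi$ and $\varphi\to\psi$ infer $\psi$ |
| $\mathsf{Nec}$ | from $\varphi$ infer $\bigcirc\varphi$ |
| $\mathsf{Mon}_d$ | from $\varphi\to\psi$ infer $\Diamond_d\varphi\to\Diamond_d\psi$ |
| $\mathsf{Ind}$ | from $\varphi\vee\bigcirc\psi\to\psi$ infer $\mathsf F\varphi\to\psi$ |
| $\mathsf{Coind}_d$ | from $\theta\to\bigwedge_{\varphi\in\Phi}\Diamond_d(\varphi\wedge\theta)$ infer $\theta\to\langle d\rangle\Phi$ |

**Definition 3.1.** *Contexts* are given by $C::=[\cdot]\mid\alpha\wedge C\mid C\vee C\mid\Diamond_dC$, where $\alpha$ is a formula. We write $C(\varphi)$ for the result of filling every hole of $C$ with $\varphi$.

**Definition 3.2.**

1. The calculus $\mathrm H$ consists of the table above over $\mathcal L_1$. It is a variant of the calculus of [6].
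2. The calculus $\mathrm H_1$ extends $\mathrm H$ by the *Barcan rule*, where $C$ is a context in which $p$ does not occur:
$$\mathsf{Bar}\quad\frac{C(\bigcirc p)\to\bigcirc C(p)}{C(\mathsf F\varphi)\to\mathsf FC(\varphi)}$$
3. The calculus $\mathrm H_2$ consists of the table above over $\mathcal L_2$ together with the axioms $\mathsf{Conv}\colon\ \varphi\to\Box_d\Diamond_{\bar d}\varphi$.

For $C=\Diamond[\cdot]$, the premise of $\mathsf{Bar}$ is an instance of $\mathsf{Cont}_\uparrow$ and the conclusion is the Barcan formula.

**Theorem 3.3 (Soundness).** *Every theorem of $\mathrm H_1$ or $\mathrm H_2$ is valid over expanding models. Moreover, the formulas true everywhere in a given topological model include the axioms of $\mathrm H$ and are closed under its rules.*

*Proof.* For $\mathsf{Cont}_d$, if $Z$ satisfies (1) for $\bigcirc\Phi$, then $f[Z]$ satisfies it for $\Phi$. This follows from monotonicity, or from continuity in the topological case. The premise of $\mathsf{Coind}_d$ says that $[\![\theta]\!]$ satisfies (1). The other entries of the table and $\mathsf{Conv}$ are immediate.

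For $\mathsf{Bar}$, fix an expanding model and regard $C$ as a map on subsets of $W$. It commutes with unions of non-empty families, because $\Diamond_d$ does. The premise is valid and $p$ does not occur in $C$, so $C(f^{-1}A)\subseteq f^{-1}C(A)$ for every $A\subseteq W$. Hence
$$C\Big(\bigcup_nf^{-n}A\Big)=\bigcup_nC(f^{-n}A)\subseteq\bigcup_nf^{-n}C(A).\qquad∎$$

In the two-way calculus the Barcan rule reduces to ordinary induction.

**Lemma 3.4.** *The theorems of $\mathrm H_2$ are closed under $\mathsf{Bar}$, for all contexts over $\mathcal L_2$.*

*Proof.* By $\mathsf{Conv}$, we have $\vdash\Diamond_d\varphi\to\psi$ if and only if $\vdash\varphi\to\Box_{\bar d}\psi$. Define
$$[\cdot]^\sharp(\psi)=\psi,\qquad(\alpha\wedge C)^\sharp(\psi)=C^\sharp(\alpha\to\psi),$$
$$(C\vee D)^\sharp(\psi)=C^\sharp(\psi)\wedge D^\sharp(\psi),\qquad(\Diamond_dC)^\sharp(\psi)=C^\sharp(\Box_{\bar d}\psi).$$
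Induction on $C$ gives
$$\vdash C(\varphi)\to\psi\quad\text{if and only if}\quad\vdash\varphi\to C^\sharp(\psi).\tag{2}$$

Assume the premise of $\mathsf{Bar}$, and put $\beta=\mathsf FC(\varphi)$ and $\psi=C^\sharp(\beta)$. Since $\vdash C(\varphi)\to\beta$, (2) gives $\vdash\varphi\to\psi$. It also gives $\vdash C(\psi)\to\beta$.

Theorems are closed under substitution, so $\vdash C(\bigcirc\psi)\to\bigcirc C(\psi)$. As $\vdash\bigcirc\beta\to\beta$, we obtain $\vdash C(\bigcirc\psi)\to\beta$, that is, $\vdash\bigcirc\psi\to\psi$. Now $\mathsf{Ind}$ yields $\vdash\mathsf F\varphi\to\psi$, and (2) turns this into the conclusion of $\mathsf{Bar}$. ∎

Until the end of Section 9, $\vdash$ denotes derivability in either $\mathrm H_1$ or $\mathrm H_2$. Formulas and directions come from the corresponding language.

**Lemma 3.5.**

1. $\vdash\Diamond_d\langle d\rangle\Phi\to\langle d\rangle\Phi$.
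2. *If for every $\varphi\in\Phi$ there is $\psi\in\Psi$ with $\vdash\psi\to\varphi$, then $\vdash\langle d\rangle\Psi\to\langle d\rangle\Phi$.*
3. $\vdash\mathsf F\varphi\leftrightarrow\varphi\vee\bigcirc\mathsf F\varphi$.

*Proof.* For 1 and 2 apply $\mathsf{Coind}_d$ with $\theta=\Diamond_d\langle d\rangle\Phi$ and $\theta=\langle d\rangle\Psi$, respectively. The premises follow from $\mathsf{Fix}_d$, $\mathsf{S4}_d$ and $\mathsf{Mon}_d$.

For 3 let $\psi=\varphi\vee\bigcirc\mathsf F\varphi$. Then $\psi\to\mathsf F\varphi$ is an axiom, so $\vdash\bigcirc\psi\to\psi$. Hence $\mathsf{Ind}$ gives $\vdash\mathsf F\varphi\to\psi$. ∎

## 4 Proof Strategy

Two natural approaches are unavailable. The argument of [17] uses finite quasimodels of computably bounded size, which would contradict undecidability here. The argument of [14] uses frames that are finite at each time, and these do not suffice.

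**Example 4.1.** Let $\varphi$ be the conjunction of $\Box(q\wedge\mathsf F\neg q\wedge\Diamond a\wedge\Diamond\neg a)$ and
$$\mathsf G\Box\big((q\to\Box q)\wedge(a\leftrightarrow\bigcirc a)\wedge(a\wedge q\to\Box(\neg a\to\bigcirc q))\big).$$
On $\omega\times\omega$, let $(n,i)\le(n',j)$ if $n=n'$ and $i\le j$, and let $f(n,i)=(n+1,i)$. Make $a$ true for even $i$ and $q$ true for $i\ge n$. Then $\varphi$ holds at $(0,0)$.

Suppose that $\varphi$ holds at a world with finitely many worlds above it. Some maximal cluster above it contains $x\models a$ and $y\models\neg a$. Their orbits agree on $q$. Just before $q$ first fails on them, the last conjunct forces $\bigcirc q$ on the orbit of $y$, a contradiction.

We therefore build a model from a sequence of infinite trees. Each tree is described by a finite object, called a *moment*, and by a *simulation formula*. As in [17], we forget some formulas whenever a path changes direction, which bounds the number of such changes.

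The main task is to fulfil an eventuality at an *arbitrary* node while carrying the whole tree along. We describe a tree with a marked node by a context. As in [6], Kruskal's theorem compresses all reachable situations into a finite disjunction. That disjunction satisfies the premise of $\mathsf{Bar}$, and the conclusion shows that the eventuality can be fulfilled.

## 5 The Canonical Model

A *theory* is a maximal consistent set of formulas. A formula is derivable if and only if it belongs to every theory. For theories $\Gamma,\Delta$, let $\Gamma^+=\{\varphi\mid\bigcirc\varphi\in\Gamma\}$, and let $\Gamma\le_d\Delta$ mean that $\Diamond_d\varphi\in\Gamma$ for all $\varphi\in\Delta$.

The usual facts about canonical models of normal modal logics apply:

- $\le_d$ is a preorder, and $\Gamma\le_d\Delta$ if and only if $\Delta\supseteq\{\varphi\mid\Box_d\varphi\in\Gamma\}$.
- $\Diamond_d\varphi\in\Gamma$ if and only if $\varphi\in\Delta$ for some $\Delta\ge_d\Gamma$.
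- In the two-way case, $\le_\downarrow$ is the converse of $\le_\uparrow$.
- $\Gamma^+$ is a theory, and $\Gamma\le_d\Delta$ implies $\Gamma^+\le_d\Delta^+$ by $\mathsf{Cont}_d$.

In addition, Lemma 3.5(1) gives
$$\Gamma\le_d\Delta\text{ and }\langle d\rangle\Phi\in\Delta\quad\Longrightarrow\quad\langle d\rangle\Phi\in\Gamma.\tag{3}$$

We handle tangles by Fine's method of maximal points [10], which is applied to fixed point operators in [1].

**Definition 5.1.** Let $\tau=\langle d\rangle\Phi$. A theory $\Delta$ is *$\tau$-final* if $\tau\in\Delta$ and every $\Delta'\ge_d\Delta$ containing $\tau$ satisfies $\Delta'\le_d\Delta$. The *cluster* of $\Delta$ is $\{\Delta'\mid\Delta\le_d\Delta'\le_d\Delta\}$.

**Lemma 5.2.** *Let $\tau=\langle d\rangle\Phi$.*

1. *If $\tau\in\Gamma$, then some $\Delta\ge_d\Gamma$ is $\tau$-final.*
2. *If $\Delta$ is $\tau$-final, then every $\varphi\in\Phi$ belongs to a member of its cluster.*
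3. *If $\Delta$ is $\tau$-final and every $\psi\in\Psi$ belongs to a member of its cluster, then $\langle d\rangle\Psi\in\Delta$.*

*Proof.* 1. Consider a non-empty $\le_d$-chain of theories $\Gamma_i\ge_d\Gamma$ containing $\tau$. Every finite subset of $\{\tau\}\cup\{\alpha\mid\Box_d\alpha\in\Gamma_i\text{ for some }i\}$ lies in one member of the chain. So this set extends to a theory, which is an upper bound of the chain. Now apply Zorn's lemma.

2. By $\mathsf{Fix}_d$, some $\Delta'\ge_d\Delta$ contains $\varphi\wedge\tau$. It lies in the cluster by finality.

3. Let $\alpha=\tau\to\bigwedge_{\psi\in\Psi}\Diamond_d(\psi\wedge\tau)$. By finality and (3), the theories $\Delta'\ge_d\Delta$ containing $\tau$ are exactly the members of the cluster. Hence $\theta:=\tau\wedge\Box_d\alpha$ belongs to $\Delta$. Reasoning in $\mathsf{S4}$ gives $\vdash\theta\to\Diamond_d(\psi\wedge\theta)$ for each $\psi\in\Psi$. So $\vdash\theta\to\langle d\rangle\Psi$ by $\mathsf{Coind}_d$. ∎

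## 6 Moments and Simulation Formulas

A *scope* is a finite set $\Lambda$ of formulas closed under subformulas. Let $\Lambda/d$ be the least scope containing every member of $\Lambda$ of the form $\langle d\rangle\Phi$. Clearly $\Lambda/d\subseteq\Lambda$ and $(\Lambda/d)/d=\Lambda/d$. Moreover,
$$\Lambda/d\ne\varnothing\quad\Longrightarrow\quad(\Lambda/d)/\bar d\subsetneq\Lambda/d.\tag{4}$$
Indeed, a longest formula of $\Lambda/d$ begins with $\langle d\rangle$, so it is not a subformula of any $\langle\bar d\rangle\Psi\in\Lambda/d$.

**Definition 6.1.** *Moments* and *blocks* are defined by simultaneous induction.

1. A moment of scope $\Lambda$ is a triple $m=(\Lambda,t,B)$, where $t\subseteq\Lambda$ is its *type* and $B$ is a finite set of $\Lambda$-blocks.
2. A $\Lambda$-block is a pair $b=(d,\Theta)$, where $\Lambda/d\ne\varnothing$ and $\Theta$ is a finite non-empty set of moments of scope $\Lambda/d$.

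Their *simulation formulas* are
$$\chi(m)=\bigwedge_{\varphi\in t}\varphi\wedge\bigwedge_{\varphi\in\Lambda\setminus t}\neg\varphi\wedge\bigwedge_{b\in B}\chi(b),\qquad\chi(d,\Theta)=\langle d\rangle\{\chi(n)\mid n\in\Theta\}.$$

If $\chi(m)\in\Gamma$, then the type of $m$ is $\Gamma\cap\Lambda$. The $\Lambda$-blocks of direction $d$ are the same as the $(\Lambda/d)$-blocks of direction $d$. We write $m+b$ for the result of adding the block $b$ to $m$.

The *$d$-children* of $m$ are the moments $n+b$, where $b=(d,\Theta)$ is a block of $m$ and $n\in\Theta$. By $\mathsf{Fix}_d$,
$$\vdash\chi(m)\to\Diamond_d\chi(m')\quad\text{for every $d$-child }m'\text{ of }m.\tag{5}$$
Every iterated child of $m$ has the form $n+b$ with $n$ and $b$ occurring in $m$. Hence there are only finitely many iterated children.

**Definition 6.2.** A block $(d,\Theta)$ *witnesses* $\langle d\rangle\Phi$ if each $\varphi\in\Phi$ belongs to the type of some member of $\Theta$. A moment is *witnessed* if each tangle in its type is witnessed by one of its blocks.

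By recursion, a block $b=(d,\Theta)$ is *saturated* if, for each $n\in\Theta$, the moment $n+b$ is witnessed and all blocks of $n$ are saturated. A moment is *saturated* if it is witnessed and all its blocks are saturated.

Three facts follow directly from the definition. Children of saturated moments are saturated. A block whose members are saturated is saturated. Adding a saturated block to a saturated moment preserves saturation.

**Lemma 6.3 (Saturation).** *For every scope $\Lambda$ and theory $\Gamma$ there is a saturated moment $m$ of scope $\Lambda$ with $\chi(m)\in\Gamma$.*

*Proof.* We show that for each $\tau=\langle d\rangle\Phi\in\Lambda\cap\Gamma$ there is a saturated $\Lambda$-block $b$ that witnesses $\tau$ and has $\chi(b)\in\Gamma$. The moment with type $\Gamma\cap\Lambda$ and one such block for each $\tau$ is then as required.

We use induction on $|\Lambda/d|$, with a side induction on the number of formulas $\langle d\rangle\Psi$ in $\Lambda\cap\Gamma$. Replacing $\Lambda$ by $\Lambda/d$ changes neither the claim nor these numbers, so assume $\Lambda=\Lambda/d$.

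Let $\Delta\ge_d\Gamma$ be $\tau$-final, with cluster $K$. Put $T=\{\Delta'\cap\Lambda\mid\Delta'\in K\}$, and for each $t\in T$ choose $\Delta_t\in K$ with $\Delta_t\cap\Lambda=t$. Consider a tangle $\sigma\in t$.

*Case 1: $\sigma$ has direction $\bar d$.* By (4), the main induction hypothesis gives a saturated block witnessing $\sigma$ whose simulation formula is in $\Delta_t$.

*Case 2: $\sigma$ has direction $d$ and $\Delta$ is not $\sigma$-final.* We have $\sigma\in\Delta$ by (3), so some $\Delta'\ge_d\Delta$ outside $K$ contains $\sigma$. Then $\tau\notin\Delta'$, while every formula $\langle d\rangle\Psi\in\Delta'$ lies in $\Gamma$. The side induction hypothesis gives a saturated block witnessing $\sigma$ whose simulation formula is in $\Delta'$. By (3) that formula is also in $\Delta_t$.

*Case 3: $\sigma=\langle d\rangle\Psi$ and $\Delta$ is $\sigma$-final.* By Lemma 5.2(2), each $\psi\in\Psi$ belongs to a member of $T$.

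Let $n_t$ have type $t$ and the blocks found in Cases 1 and 2, so that $\chi(n_t)\in\Delta_t$. Put $b=(d,\{n_t\mid t\in T\})$. By Lemma 5.2(3) and (3), $\chi(b)\in\Gamma$. The block $b$ witnesses every formula of Case 3, including $\tau$. Hence each $n_t+b$ is witnessed, and $b$ is saturated. ∎

## 7 Transitions

**Definition 7.1.** A pair $(t,t')$ of subsets of a scope $\Lambda$ is *sensible* if the following hold.

1. For $\bigcirc\varphi\in\Lambda$, we have $\bigcirc\varphi\in t$ if and only if $\varphi\in t'$.
2. For $\mathsf F\varphi\in\Lambda$, we have $\mathsf F\varphi\in t$ if and only if $\varphi\in t$ or $\mathsf F\varphi\in t'$.

For moments of the same scope, define $m\rhd m'$ by recursion on $m$. It holds if their types form a sensible pair and, for each block $(d,\Theta)$ of $m$, there is a block $(d,\Theta')$ of $m'$ such that every $n\in\Theta$ has some $n'\in\Theta'$ with $n\rhd n'$.

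Adding blocks to $m'$ preserves $m\rhd m'$. In the notation of the definition we also have $n+(d,\Theta)\rhd n'+(d,\Theta')$. Therefore
$$m\rhd m'\quad\Longrightarrow\quad\text{each $d$-child of $m$ is $\rhd$-related to a $d$-child of }m'.\tag{6}$$

**Lemma 7.2.** *If $\chi(m)\in\Gamma$, then there is a saturated $m'$ with $m\rhd m'$ and $\chi(m')\in\Gamma^+$.*

*Proof.* We use induction on $m$. Let $(d,\Theta)$ be a block of $m$, and let $\Delta\ge_d\Gamma$ be $\chi(d,\Theta)$-final. For each $n\in\Theta$, Lemma 5.2(2) gives $\Delta_n$ in the cluster of $\Delta$ with $\chi(n)\in\Delta_n$. The induction hypothesis gives a saturated $n'$ with $n\rhd n'$ and $\bigcirc\chi(n')\in\Delta_n$.

Let $\Theta'=\{n'\mid n\in\Theta\}$. By Lemma 5.2(3) and (3), we have $\langle d\rangle\{\bigcirc\chi(n')\mid n\in\Theta\}\in\Gamma$. Hence $\chi(d,\Theta')\in\Gamma^+$ by $\mathsf{Cont}_d$.

Now apply Lemma 6.3 to $\Gamma^+$ and the scope $\Lambda$ of $m$, and add all the blocks $(d,\Theta')$ to the resulting moment. This gives $m'$. The pair $(\Gamma\cap\Lambda,\Gamma^+\cap\Lambda)$ is sensible by Lemma 3.5(3), so $m\rhd m'$. ∎

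**Definition 7.3.** The *tree* $T(m)$ of a moment $m$ has a root carrying $m$. For each direction $d$ and each $d$-child $n'$ of $n$, a node carrying $n$ has countably infinitely many *$d$-successors* carrying $n'$. We write $m(u)$, $t(u)$ and $\Lambda(u)$ for the moment at $u$, its type and its scope.

Order $T(m)$ by the least preorder that puts each node below its $\uparrow$-successors and above its $\downarrow$-successors. A *transition* $g\colon T(m)\to T(m')$ is an injection that preserves the root and $d$-successors and satisfies $m(u)\rhd m(g(u))$ for all $u$.

We have $u\le v$ exactly when the unique path from $u$ to $v$ in the tree ascends at every step. So $\le$ is a partial order, and transitions are order embeddings. Transitions also preserve scopes.

**Lemma 7.4.** *Let $u_0,\dots,u_k$ and $u'_0,\dots,u'_k$ be paths from the roots of $T(m)$ and $T(m')$ with the same sequence of directions. If $m(u_i)\rhd m(u'_i)$ for all $i$, then some transition maps $u_k$ to $u'_k$.*

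*Proof.* Put $g(u_i)=u'_i$ and extend $g$ level by level. Suppose that $g(v)$ is defined. By (6), each $d$-successor of $v$ has infinitely many suitable images among the $d$-successors of $g(v)$. Enumerate the successors of $v$ that are still unassigned, and give each a suitable image not used before. ∎

Let $u\in T(m)$ be reached from the root by the path $u_0,\dots,u_k=u$ with directions $d_1,\dots,d_k$, and write $m_i=m(u_i)$. The *context of $u$* is
$$C_u=\chi(m_0)\wedge\Diamond_{d_1}\Big(\chi(m_1)\wedge\dots\wedge\Diamond_{d_k}\big(\chi(m_k)\wedge[\cdot]\big)\Big).$$

**Proposition 7.5.** *If $u\in T(m)$ and $C_u(\bigcirc\varphi)\in\Gamma$, then there are a saturated $m'$ and a transition $g\colon T(m)\to T(m')$ with $C_{g(u)}(\varphi)\in\Gamma^+$.*

*Proof.* Choose theories $\Gamma=\Gamma_0\le_{d_1}\Gamma_1\le_{d_2}\dots\le_{d_k}\Gamma_k$ with $\chi(m_i)\in\Gamma_i$ and $\bigcirc\varphi\in\Gamma_k$. Then $\Gamma_{i-1}^+\le_{d_i}\Gamma_i^+$ and $\varphi\in\Gamma_k^+$. Lemma 7.2 gives saturated $n_i$ with $m_i\rhd n_i$ and $\chi(n_i)\in\Gamma_i^+$.

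Working back from $k$, define
$$n'_k=n_k,\qquad b_i=(d_i,\{n'_i\}),\qquad n'_{i-1}=n_{i-1}+b_i.$$
By downward induction, each $n'_i$ is saturated and $\chi(n'_i)\in\Gamma_i^+$.

Put $m'=m'_0=n'_0$, and $m'_i=n'_i+b_i$ for $i\ge1$. Then $m_i\rhd m'_i$, and $m'_i$ is a $d_i$-child of $m'_{i-1}$. Since $\le_{d_i}$ is reflexive, we also have $\chi(m'_i)\in\Gamma_i^+$. Choose a path from the root of $T(m')$ with directions $d_1,\dots,d_k$ carrying $m'_0,\dots,m'_k$. Its last node $u'$ satisfies $C_{u'}(\varphi)\in\Gamma^+$, and Lemma 7.4 provides $g$ with $g(u)=u'$. ∎

## 8 Well-Quasi-Orders of Formulas

A preorder $\sqsubseteq$ on $Q$ is a *well-quasi-order* (wqo) if every infinite sequence in $Q$ has indices $i<j$ with $q_i\sqsubseteq q_j$. Each subset $Y$ of a wqo has a finite subset $Y_0$ such that every element of $Y$ lies above an element of $Y_0$. We use two classical theorems in the following form.

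**Theorem 8.1.** *Let $Q$ be a wqo.*

1. (Higman [12]) *The finite subsets of $Q$ form a wqo, where $L\sqsubseteq L'$ means that each element of $L$ lies below an element of $L'$.*
2. (Kruskal [16]) *In every infinite sequence $(S_i)$ of finite $Q$-labelled rooted trees there are $i<j$ and a map $e\colon S_i\to S_j$ that weakly increases labels and preserves the proper descendant relation.*

For formulas, let $\alpha\sqsubseteq\beta$ mean $\vdash\beta\to\alpha$. By Higman's theorem, the finite conjunctions over a wqo of formulas again form a wqo. Let $A^d$ be the closure of a set $A$ of formulas under finite conjunctions and $\langle d\rangle$.

**Lemma 8.2.** *If $A$ is a wqo, then so is $A^d$.*

*Proof.* Consider finite trees in which each node $x$ is labelled by a finite non-empty set $L(x)$ of conjunctions over $A$. These labels form a wqo. Define
$$\tau(x)=\langle d\rangle\Big\{\alpha\wedge\bigwedge_{y\text{ a child of }x}\tau(y)\ \Big|\ \alpha\in L(x)\Big\},$$
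and call these formulas *tree formulas*. By $\mathsf{Fix}_d$ and Lemma 3.5(1), $\vdash\tau(x)\to\tau(y)$ whenever $y$ is a descendant of $x$.

Let $e$ be a map as in Kruskal's theorem. We show $\vdash\tau(e(x))\to\tau(x)$ by induction from the leaves. Each $\alpha\in L(x)$ follows from some $\alpha'\in L(e(x))$. For each child $y$ of $x$, the node $e(y)$ is a proper descendant of $e(x)$, so $\tau(y)$ follows from $\tau(y')$ for some child $y'$ of $e(x)$. Lemma 3.5(2) completes the step. Thus the formula at the root of $S_j$ implies the one at the root of $S_i$, and the tree formulas form a wqo.

The union of two wqos of formulas is a wqo. So it remains to show that each member of $A^d$ is provably equivalent to a conjunction of members of $A$ and tree formulas. By induction, it suffices to treat
$$\theta=\langle d\rangle\{\alpha_1\wedge\gamma_1,\dots,\alpha_k\wedge\gamma_k\},$$
where each $\alpha_i$ is a conjunction over $A$ and each $\gamma_i$ is a conjunction of tree formulas.

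Let $\gamma=\bigwedge_i\gamma_i$. By $\mathsf{Fix}_d$ and Lemma 3.5(1), $\vdash\theta\to\gamma$. Hence $\vdash\theta\to\Diamond_d(\alpha_i\wedge\gamma\wedge\theta)$ for each $i$. By $\mathsf{Coind}_d$, $\theta$ implies the tree formula $\langle d\rangle\{\alpha_1\wedge\gamma,\dots,\alpha_k\wedge\gamma\}$. The converse implication is Lemma 3.5(2). ∎

**Corollary 8.3.** *Fix a scope $\Sigma$ and a variable $p$. The formulas $C_u(p)$, where $u\in T(m)$ and $m$ has scope $\Sigma$, form a wqo.*

*Proof.* These formulas are built by conjunctions and tangles from the finite set $A_0=\{p\}\cup\Sigma\cup\{\neg\varphi\mid\varphi\in\Sigma\}$. In the one-way case, Lemma 8.2 applies directly.

In the two-way case put $A_{n+1}=(A_n^\uparrow)^\downarrow$, so that each $A_n$ is a wqo. By induction on $n$, a formula lies in $A_{n+1}$ if every branch of its construction has at most $n$ maximal runs of tangles of equal direction. In the construction of $C_u(p)$, passing a tangle of direction $d$ changes the scope from $\Lambda$ to a non-empty $\Lambda/d$. By (4), each branch has at most $|\Sigma|$ runs. ∎

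## 9 Completeness

Fix a scope $\Sigma$. Call a moment *possible* if it is saturated, has scope $\Sigma$, and its simulation formula is consistent.

Let $m$ be possible. Using (5), we can choose a theory $h(u)\ni\chi(m(u))$ for each $u\in T(m)$, so that $h(u)\le_dh(v)$ whenever $v$ is a $d$-successor of $u$. It follows that
$$t(u)=h(u)\cap\Lambda(u),\qquad\text{and}\qquad u\le_dv\ \text{ implies }\ h(u)\le_dh(v).\tag{7}$$

**Proposition 9.1 (Eventualities).** *Let $m$ be possible, $u\in T(m)$ and $\mathsf F\varphi\in t(u)$. Some finite, possibly empty, sequence of transitions between trees of possible moments takes $u$ to a node whose type contains $\varphi$.*

*Proof.* Let $Y$ be the set of nodes, each taken with its tree, that are reachable from $u$ in this way. Suppose that $\varphi\notin t(v)$ for all $v\in Y$. Transitions preserve scopes, so $\neg\varphi$ is a conjunct of $\chi(m(v))$. Hence $\vdash\neg C_v(\varphi)$ for all $v\in Y$.

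Choose a variable $p$ that does not occur in $\Sigma$. By Corollary 8.3 there is a finite $Y_0\subseteq Y$ such that the context $C=\bigvee_{v\in Y_0}C_v$ satisfies
$$\vdash C_v(p)\to C(p)\quad\text{for all }v\in Y.\tag{8}$$
We may assume that $u\in Y_0$.

Let $\Gamma$ be a theory containing $C(\bigcirc p)$. Then $C_v(\bigcirc p)\in\Gamma$ for some $v\in Y_0$. Proposition 7.5 gives a transition $g$ into the tree of a saturated $m'$ with $C_{g(v)}(p)\in\Gamma^+$. In particular $\chi(m')\in\Gamma^+$, so $m'$ is possible and $g(v)\in Y$. By (8), $\bigcirc C(p)\in\Gamma$.

Thus $\vdash C(\bigcirc p)\to\bigcirc C(p)$. By $\mathsf{Bar}$, which is available in $\mathrm H_2$ by Lemma 3.4,
$$\vdash C(\mathsf F\varphi)\to\mathsf FC(\varphi).$$
Since $\vdash\neg C(\varphi)$ and $\vdash\neg{\bigcirc}\bot$, the rule $\mathsf{Ind}$ gives $\vdash\neg\mathsf FC(\varphi)$. Hence $\vdash\neg C_u(\mathsf F\varphi)$. But $\mathsf F\varphi\in h(u)$, so $C_u(\mathsf F\varphi)$ belongs to the theory that $h$ assigns to the root. This is a contradiction. ∎

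Starting from a possible moment $m_0$, we now construct possible moments $m_n$ and transitions $g_n\colon T(m_n)\to T(m_{n+1})$.

A *task* is a pair $(u,\mathsf F\varphi)$, where $u$ is a node already constructed and $\mathsf F\varphi\in t(u)$. Each tree contributes countably many tasks, so by dovetailing we can treat every task at some finite stage. To treat $(u,\mathsf F\varphi)$, follow $u$ along the transitions built so far. If $\varphi$ occurs in none of the types met, then sensibility puts $\mathsf F\varphi$ in the last of them, and we extend the sequence by Proposition 9.1. At every stage we also add one transition by Lemmas 7.2 and 7.4, so that the sequence is infinite.

Let $\mathcal M$ be the disjoint union of the posets $T(m_n)$, with $f=\bigcup_ng_n$ and $V(p)=\{u\mid p\in t(u)\}$. It is a countable expanding model, and $f$ is an order embedding.

**Lemma 9.2 (Truth Lemma).** *For every node $u$ and every $\varphi\in\Lambda(u)$, we have $\mathcal M,u\models\varphi$ if and only if $\varphi\in t(u)$.*

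*Proof.* We use induction on $\varphi$. The atomic case holds by definition, the Boolean cases by (7), and the case of $\bigcirc$ by sensibility.

*Case $\varphi=\mathsf F\psi$.* By the treatment of tasks, $\mathsf F\psi\in t(u)$ implies $\psi\in t(f^n(u))$ for some $n$. The converse holds by sensibility. Since $f$ preserves scopes, the induction hypothesis applies along the orbit of $u$.

*Case $\varphi=\langle d\rangle\Phi$.* Suppose that $u\le_dv$. The path from $u$ to $v$ first passes from $\bar d$-successors to their parents, and then only to $d$-successors. Both kinds of step keep $\varphi$ in the scope. So the induction hypothesis applies to the members of $\Phi$ at every $v\ge_du$.

First assume $\varphi\in t(u)$. As $m(u)$ is saturated, one of its blocks $b=(d,\Theta)$ witnesses $\varphi$. Let $Z$ be the set of nodes $v\ge_du$ such that $b$ is a block of $m(v)$. Given $v\in Z$ and $\psi\in\Phi$, take $n\in\Theta$ whose type contains $\psi$. A $d$-successor of $v$ carrying $n+b$ lies in $Z$ and satisfies $\psi$. Thus $Z$ satisfies (1) and contains $u$.

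Conversely, assume $\mathcal M,u\models\varphi$, and let $Z=\{v\ge_du\mid\mathcal M,v\models\varphi\}$. If some member of $Z$ is a $d$-successor of its parent, let $v$ be such a member. Otherwise $Z$ is a finite chain consisting of $u$ and some of its ancestors, and we let $v$ be its $\le_d$-greatest element.

Put $Z'=\{w\in Z\mid w\ge_dv\}$. In both cases, if $w\le_dw'$ in $Z'$, then $w'$ is reached from $w$ by zero or more $d$-successor steps. By (5) and $\mathsf{S4}_d$, this gives $\vdash\chi(m(w))\to\Diamond_d\chi(m(w'))$.

Only finitely many moments occur in one tree, so $\zeta=\bigvee_{w\in Z'}\chi(m(w))$ is a formula. For each $w\in Z'$ and $\psi\in\Phi$, condition (1) and the induction hypothesis give $w'\ge_dw$ in $Z'$ with $\psi\in t(w')$. Therefore $\vdash\zeta\to\Diamond_d(\psi\wedge\zeta)$, and $\mathsf{Coind}_d$ yields $\vdash\zeta\to\varphi$. Hence $\varphi\in h(v)$, and $\varphi\in t(u)$ follows from (3) and (7). ∎

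**Theorem 9.3 (Completeness).** *For $i\in\{1,2\}$ and $\varphi\in\mathcal L_i$, the following are equivalent.*

1. *$\varphi$ is derivable in $\mathrm H_i$.*
2. *$\varphi$ is valid over expanding models, that is, over dynamical systems on Alexandroff spaces.*
3. *$\varphi$ is valid over countable posets with an order embedding.*

*Proof.* Item 1 implies item 2 by Theorem 3.3, and item 2 trivially implies item 3. Suppose that $\varphi$ is not derivable, and let $\Sigma$ be its set of subformulas. Apply Lemma 6.3 to a theory containing $\neg\varphi$. This gives a possible moment $m_0$ whose type omits $\varphi$. By Lemma 9.2, the model $\mathcal M$ falsifies $\varphi$ at the root of $T(m_0)$. ∎

The theorem also applies to the setting of [14]. There a model is a sequence of Kripke models whose frames $(W_n,R_n)$ form an increasing chain of substructures. Formulas are evaluated at pairs $(n,x)$ with $x\in W_n$. The temporal operators move $n$, and we let $\Diamond_\uparrow$ and $\Diamond_\downarrow$ move $x$ along $R_n$ and its converse. Polyadic tangles are not used.

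**Corollary 9.4.** *The $\mathcal L_2$-validities of expanding models are computably enumerable. So are the temporal logics, with converse, of expanding preorders and of expanding transitive frames with arbitrary domains.*

*Proof.* The first claim is immediate. For preorders, the pairs $(n,x)$ form an expanding model. Conversely, $\mathcal M$ has this form once each $u$ is identified with $g_n(u)$.

For transitive frames, take a fresh variable $r$ and put $\rho=\mathsf{FG}r$. The truth value of $\rho$ is constant along orbits. Obtain $\varphi^*$ from $\varphi$ by recursively replacing $\Diamond_d\psi$ with $\Diamond_d(\neg\rho\wedge\Diamond_d(\rho\wedge\psi^*))$. It suffices to show that $\varphi$ is satisfiable over expanding transitive frames if and only if $\rho\wedge\varphi^*$ is satisfiable in an expanding model.

Given a model of $\varphi$, add a point $(n,x,y)$ whenever $xR_ny$. Take the preorder generated by $(n,x)\le(n,x,y)\le(n,y)$, let $f$ increase $n$ by one, and make $r$ true exactly at the pairs. By transitivity, $xR_ny$ holds if and only if a triple lies between $(n,x)$ and $(n,y)$. So $\varphi^*$ and $\varphi$ agree at pairs.

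Conversely, satisfy $\rho\wedge\varphi^*$ in a model $\mathcal M$ as constructed above. Let $W_n$ be the set of $\rho$-nodes of $T(m_n)$, and put $xR_ny$ if $x\le s\le y$ for some node $s$ falsifying $\rho$. This relation is transitive. The map $g_n$ preserves and reflects it, because it maps the path between $x$ and $y$ onto the path between their images. The resulting model satisfies $\varphi$. ∎

## 10 A Counterexample to Finite Axiomatizability

We now show that finitely many axioms cannot do the work of the converse modality or of $\mathsf{Bar}$. This does not follow from [7], since here all topological validities may be used as further axioms.

**Theorem 10.1.** *Let $A\subseteq\mathcal L_1$ be a finite set of formulas valid over expanding models. There is a topological model in which every substitution instance of every member of $A$ is true everywhere, while some $\mathcal L_0$-formula valid over expanding models is false at some point.*

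*Proof.* Choose $s$ such that each member of $A$ has at most $s$ subformulas, and let $N>2^{2^s}$.

*The model.* The space consists of points $r_i$ for $i\in\mathbb Z_N$ and of all quadruples $(i,j,n,l)\in\mathbb Z_N^2\times\omega^2$. Quadruples are isolated. The basic neighbourhoods of $r_i$ are
$$U_k(r_i)=\{r_i\}\cup\{(i,j,n,l)\mid l\ge k\text{ and }(j\ne i\text{ or }n\ge k)\}.$$
Put $f(r_i)=r_{i+1}$ and $f(i,j,n,l)=(i+1,j+1,\max(n-1,0),l)$. This map is continuous, since $f[U_{k+1}(r_i)]\subseteq U_k(r_{i+1})$.

Let $a_j$ hold at $r_j$ and at the quadruples with second coordinate $j$. Let $p$ hold at the quadruples with $n=0$. All other variables are false everywhere.

*The refuted formula.* Consider
$$\mathsf G\Box\bigwedge_j(a_j\to\bigcirc a_{j+1})\wedge a_0\wedge\Diamond(a_0\wedge\mathsf Fp)\ \to\ \mathsf F\bigvee_j\big(a_j\wedge\Diamond(a_j\wedge p)\big).$$
Suppose that the antecedent holds at $w$ in an expanding model, and take $v\ge w$ satisfying $a_0\wedge\mathsf Fp$. For every $n$ we have $f^n(w)\le f^n(v)$, and both points satisfy $a_{n\bmod N}$. So the consequent holds at $w$.

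In our topological model the antecedent holds at $r_0$. The consequent fails there, since $U_1(r_i)$ contains no point satisfying $a_i\wedge p$.

*The instances of $A$.* Fix $\alpha\in A$ and a substitution $\sigma$. The *type* $t(x)$ of a point $x$ is the set of subformulas $\beta$ of $\alpha$ with $x\models\sigma\beta$. We must show that every type contains $\alpha$.

At a quadruple, $\langle\uparrow\rangle\Phi$ is equivalent to $\bigwedge\Phi$. So the type of $(i,j,n,l)$ depends only on $j$ and $n$, and we denote it by $t(j,n)$. Let $T_j$ be the set of types equal to $t(j,n)$ for infinitely many $n$. Then $t(j,n)\in T_j$ for all sufficiently large $n$. By the choice of $N$, there are $j_0\ne j_1$ with $T_{j_0}=T_{j_1}$.

The types of the quadruples in any sufficiently small $U_k(r_i)$ form the set
$$S_i=T_i\cup\{t(j,n)\mid j\ne i,\ n<\omega\}.$$
Hence, for each subformula $\langle\uparrow\rangle\Phi$ of $\alpha$,
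$$\langle\uparrow\rangle\Phi\in t(r_i)\iff\Phi\subseteq t\text{ for some }t\in S_i\cup\{t(r_i)\}.\tag{9}$$

An *$i$-run* is a sequence $(t_k)_{k<\omega}$ with $t_k\in S_{i+k}$ in which consecutive types form sensible pairs and every $\mathsf F\beta\in t_k$ has $\beta\in t_{k'}$ for some $k'\ge k$. We claim that every $t\in S_i$ begins an $i$-run.

If $t=t(j,n)$ with $j\ne i$, take the types along the orbit of $(i,j,n,0)$. If $t\in T_i$, choose $c<N$ with $i+c=j_0$ in $\mathbb Z_N$. Take $n\ge c$ with $t(i,n)=t$, so large that $t(i+k,n-k)\in T_{i+k}$ for all $k\le c$. The last of these types lies in $T_{j_0}=T_{j_1}$, so it equals $t(j_1,n')$ for some $n'$. From there, continue with the types along the orbit of $(j_0,j_1,n',0)$. The first two coordinates of that orbit always differ, so its types lie in the required sets $S_{i+k}$. An eventuality not fulfilled before position $c$ persists to position $c$ and is then fulfilled on this orbit. This proves the claim.

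Now define an expanding model whose worlds are the points $r_i$ and the pairs $(i,\pi)$ with $\pi$ an $i$-run. Its only strict inequalities are $r_i<(i,\pi)$. Its map sends $r_i$ to $r_{i+1}$ and $(i,\pi)$ to $(i+1,\pi')$, where $\pi'$ is $\pi$ without its first type. Label $r_i$ by $t(r_i)$ and $(i,\pi)$ by the first type of $\pi$. Let a variable hold where it belongs to the label.

By the claim, the labels strictly above $r_i$ are exactly the members of $S_i$. Induction on subformulas of $\alpha$ shows that each holds exactly where it belongs to the label. The tangle case at $r_i$ is (9), and the temporal cases follow from the definition of a run. Since $\alpha$ is valid over expanding models, it belongs to every label. Every type occurs as a label, so $\sigma\alpha$ is true everywhere in the topological model. ∎

Together with Theorem 3.3 this gives the following.

**Corollary 10.2.** *Add to $\mathrm H$ all topologically valid formulas, together with all substitution instances of finitely many formulas valid over Alexandroff spaces. The resulting calculus is incomplete for Alexandroff spaces, already for formulas of $\mathcal L_0$.*

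## 11 Conclusion

We have shown that the dynamic topological logic of Alexandroff spaces has finitary Hilbert calculi. With converse modalities the standard axioms suffice. Without them the Barcan rule suffices, and finitely many additional axioms do not. Lemma 3.4 explains the difference: the converse gives every context an adjoint, and ordinary induction can be applied to that adjoint.

Like the calculus of [6], both of our calculi use tangles of every arity. They therefore have finitely many schemes only if a polyadic scheme is counted once, and the derivation of an $\mathcal L_0$-formula may leave $\mathcal L_0$.

**Question 1.** Is there a natural finitary calculus for Alexandroff spaces whose derivations stay within $\mathcal L_0$?

Our models branch in both directions, and the bound on changes of direction relies on this freedom.

**Question 2.** Does $\mathrm H_2$, extended by the linearity axioms for both directions, axiomatize monotone maps on disjoint unions of linear preorders?

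## Bibliography

[1] A. Baltag, N. Bezhanishvili and D. Fernández-Duque. The topological mu-calculus: completeness and decidability. In *Proceedings of LICS*, 2021.

[2] S. Chopoghloo, D. Fernández-Duque, J. J. Joosten and S. Santiago-Fernández. Completeness and incompleteness for expanding Gödel–Löb logics. arXiv:2606.20229, 2026.

[3] S. Chopoghloo and M. Moniri. An infinitary axiomatization of dynamic topological logic. *Logic Journal of the IGPL* 30, 2022.

[4] A. Dawar and M. Otto. Modal characterisation theorems over special classes of frames. *Annals of Pure and Applied Logic* 161, 2009.

[5] D. Fernández-Duque. Non-deterministic semantics for dynamic topological logic. *Annals of Pure and Applied Logic* 157, 2009.

[6] D. Fernández-Duque. A sound and complete axiomatization for dynamic topological logic. *Journal of Symbolic Logic* 77, 2012.

[7] D. Fernández-Duque. Non-finite axiomatizability of dynamic topological logic. *ACM Transactions on Computational Logic* 15, 2014.

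[8] D. Fernández-Duque, B. McLean and L. Zenger. A sound and complete axiomatisation for intuitionistic linear temporal logic. In *Proceedings of KR*, 2024.

[9] D. Fernández-Duque and Y. Montacute. Untangled: a complete dynamic topological logic. In *Proceedings of AAAI*, 2023.

[10] K. Fine. Logics containing K4. Part I. *Journal of Symbolic Logic* 39, 1974.

[11] D. Gabelaia, A. Kurucz, F. Wolter and M. Zakharyaschev. Non-primitive recursive decidability of products of modal logics with expanding domains. *Annals of Pure and Applied Logic* 142, 2006.

[12] G. Higman. Ordering by divisibility in abstract algebras. *Proceedings of the London Mathematical Society* (3) 2, 1952.

[13] B. Konev, R. Kontchakov, F. Wolter and M. Zakharyaschev. Dynamic topological logics over spaces with continuous functions. In *Advances in Modal Logic* 6, 2006.

[14] B. Konev, F. Wolter and M. Zakharyaschev. Temporal logics over transitive states. In *Proceedings of CADE-20*, 2005.

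[15] P. Kremer and G. Mints. Dynamic topological logic. *Annals of Pure and Applied Logic* 131, 2005.

[16] J. B. Kruskal. Well-quasi-ordering, the tree theorem, and Vazsonyi's conjecture. *Transactions of the American Mathematical Society* 95, 1960.

[17] L. Zenger. *Intuitionistic Dynamic Logic*. PhD thesis, Ghent University. arXiv:2607.13528, 2026.
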